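\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}

\title{Vortex solutions for the compressible Navier-Stokes equations in 1D:
a short proof, without smallness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional compressible Navier-Stokes equations with pressure
$a\rho^\gamma$ and viscosity $\bar\mu\rho^\alpha$, for an initial density of
bounded variation and an initial momentum which is a finite measure. Haspot
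showed that small data of this kind, with a square integrable effective velocity,
generate a global weak solution whose density immediately becomes continuous. We
give a short proof of his theorem. Nash's inequality yields the rate at which the
energy becomes finite, and the passage to the limit is carried out at fixed times
with Ascoli's theorem. One argument covers all $\gamma>1$ and
$0\le\alpha\le\gamma$. It needs no smallness, and the time integrability that it
gives for the velocity is optimal.
\end{abstract}

\section{Introduction}

This paper is concerned with global weak solutions of the isentropic
Navier-Stokes system on the line:
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)-\p_x(\mu(\rho)\p_xu)+\p_xP(\rho)=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho(t,x)\ge0$ and the velocity $u(t,x)$, for
$t\ge0$ and $x\in\R$. The pressure and the viscosity are the power laws
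$P(\rho)=a\rho^\gamma$ and $\mu(\rho)=\bar\mu\rho^\alpha$, with $a,\bar\mu>0$,
$\gamma>1$ and $\alpha\ge0$.

For constant viscosity, large regular solutions go back to Kanel' \cite{Ka}, and
Hoff \cite{Hoff} treated discontinuous densities with square integrable
velocities. For degenerate viscosity, Mellet and Vasseur \cite{MV} constructed
global strong solutions when $\alpha<\frac12$, and Jiu and Xin \cite{JX} global
weak solutions when $\alpha>\frac12$. Strong solutions for larger $\alpha$ are
obtained, under various conditions, in \cite{Hstrong,CDNP,BH,KV}. For recent
well-posedness results with rough data, see \cite{CHHN,Dan}.

Much of this theory relies on the effective velocity $v=u+\p_x\va(\rho)$, where
$\va'(\rho)=\mu(\rho)/\rho^2$. It satisfies
\begin{equation}\label{eff}
\begin{cases}
\p_t\rho-\p_x\big(\frac{\mu(\rho)}{\rho}\p_x\rho\big)+\p_x(\rho v)=0,\\
\p_t(\rho v)+\p_x(\rho uv)+\p_xP(\rho)=0,
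\end{cases}
\end{equation}
and the energy of this system is the entropy of Bresch and Desjardins \cite{BD},
or BD entropy. Haspot \cite{H} considered data with $\rho_0\in BV(\R)$ for which
the BD entropy is finite while the physical energy may be infinite: each jump of
$\rho_0$ then carries a Dirac mass of momentum. His main result
\cite[Theorem 2]{H} gives, for small data, a global weak solution in which the
jumps disappear instantly. He asked whether smallness can be dropped
\cite[Remark 5]{H}, and dropped it in \cite{Hbmo} when $\alpha=1$, $\gamma\ge2$
and $v_0$ is bounded. We know of no other proof of the theorem for general
$\alpha$.

Our aim is to simplify the proof. We keep from \cite{H} the use of approximate
solutions given by \cite{MV}, the BD entropy, the $L^1$ estimate of
$(\rho u,\rho v)$ and the estimate of $\int\rho u^4$. The use of such a higher
moment near the vacuum is an idea of Mellet and Vasseur \cite{MVstab}. The rest of
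the proof in \cite{H} involves a time-weighted energy estimate, a second order
energy estimate for $u$, a restart of the solution based on a uniqueness theorem,
two different long time bounds on the density, and three compactness arguments
according to the value of $\alpha$, which use the Aubin-Lions lemma and
paraproducts. We replace all this by three observations.
\begin{enumerate}
\item The BD entropy bounds the potential energy. Hence Nash's argument
\cite{Nash} applies directly to the \emph{total} energy $E$, with no pressure term
to estimate, and gives $E(t)\le Ct^{-1/2}$ for small $t$. With this rate, a single
truncation in the first equation of (\ref{eff}) shows that $\rho$ leaves its
initial range by at most $Ct^{1/8}$, whatever the size of the data.
\item After this initial layer the energy and the BD entropy are both bounded.
The classical device of Kanel' \cite{Ka} then gives all the required bounds on the
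density, uniformly in time.
\item Strong convergence of $\sqrt\rho\,u$ can be checked one time at a time, as
Leray \cite{Leray} did for incompressible flows. At a fixed time the density is
continuous, and outside the vacuum the velocity is locally compact by Ascoli's
theorem. This works in the same way for every $\alpha$.
\end{enumerate}

\section{Main result}

We first recall the only existence result that we use. It concerns regular data
and a viscosity bounded from below. We write $\|\cdot\|_p$ for the norm of
$L^p(\R)$ and $L^p_TX$ for $L^p((0,T),X(\R))$. The space $\M$ of finite measures
on $\R$ is regarded as the dual of $C_0(\R)$.

\begin{theorem}[Mellet-Vasseur \cite{MV}]\label{thMV}
Replace $\mu$ in (\ref{NS}) by a smooth function $\nu$ on $(0,\infty)$ such that
$C^{-1}\le\nu(r)\le C(1+r^\gamma)$ for some $C>0$. Let $\bar\rho>0$,
$\rho_0-\bar\rho\in H^1(\R)$, $u_0\in H^1(\R)$ and $\inf\rho_0>0$. Then there is a
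global solution with these data such that, for every $T>0$,
$$\rho-\bar\rho\in L^\infty_TH^1,\qquad 1/\rho\in L^\infty_TL^\infty,\qquad
u\in L^\infty_TH^1\cap L^2_TH^2 .$$
\end{theorem}

\begin{remark}
This is the nondegenerate case of the main theorem of \cite{MV}, also restated in
\cite[Proposition 2.1]{KV}. The normalization $a=1$ made there is reached by
multiplying $\rho$ by a constant. We use no quantitative bound from it, and no
uniqueness.
\end{remark}

Let $\va_1$ and $\va_2$ be primitives of $\mu(\rho)/\rho$ and
$\mu(\rho)/\rho^{3/2}$, namely $\va_1(\rho)=\frac{\bar\mu}{\alpha}\rho^\alpha$ and
$\va_2(\rho)=\frac{\bar\mu}{\alpha-1/2}\rho^{\alpha-1/2}$, or $\bar\mu\ln\rho$
when the exponent vanishes. We set
$$z=\sqrt\rho\,u,\qquad m=\rho u,\qquad m^1=m+\p_x\va_1(\rho),\qquad
m^2=z+\p_x\va_2(\rho).$$
The superscripts are indices, and formally $m^1=\rho v$, $m^2=\sqrt\rho\,v$. For
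some constants $\bar\rho,c,M>0$, the initial data satisfy
\begin{equation}\label{data}
\begin{cases}
c\le\rho_0\le M,\qquad \rho_0\in BV(\R),\qquad\rho_0-\bar\rho\in L^2(\R),\\
v_0\in L^1(\R)\cap L^2(\R),\qquad m_0=\rho_0v_0-\p_x\va_1(\rho_0)\in\M .
\end{cases}
\end{equation}
These are the data of \cite{H}. Indeed, since $c\le\rho_0\le M$, the conditions
$\va_1(\rho_0)\in BV$ and $\rho_0v_0\in\M$ imposed there mean $\rho_0\in BV$ and
$v_0\in L^1$, and a bounded function lies in the Orlicz space $L^\gamma_2$ used
there exactly when it lies in $L^2$. The notion of solution is also that of
\cite{H}.

\begin{definition}\label{def}
A pair $(\rho,u)$ with $\rho\ge0$ is a global weak solution of (\ref{NS}) if the
following holds.
\begin{itemize}
\item For some $q>2$, for all $T,\epsilon>0$ and all $1\le p<\infty$,
$$
\begin{cases}
\rho-\bar\rho\in L^\infty_T(L^2\cap L^\infty),\qquad
\rho\in C([0,\infty),W^{-\epsilon,p}_{loc}(\R)),\\
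m\in L^\infty_TL^1,\quad m^1\in L^\infty_T\M,\quad m^2\in L^\infty_TL^2,\quad
z\in L^q_{loc}([0,\infty)\times\R),\\
\p_x\rho^{\frac{\gamma+\alpha-1}{2}}\in L^2_TL^2,\qquad
\p_x\va_2(\rho)\in L^2_TL^2\cap L^\infty([1,\infty),L^2(\R)).
\end{cases}
$$
\item $\p_t\rho+\p_xm=0$ in the sense of distributions, and $\rho(0)=\rho_0$.
\item For every $\psi\in C_c^\infty([0,\infty)\times\R)$,
\begin{multline}\label{weak}
\int_\R\psi(0,\cdot)\,dm_0+\int_0^\infty\!\!\int_\R\Big[m\,\p_t\psi
+\big(z^2+P(\rho)+\alpha z\,\p_x\va_2(\rho)\big)\p_x\psi\\
+\bar\mu\rho^{\alpha-\frac12}z\,\p_{xx}\psi\Big]dx\,dt=0 .
\end{multline}
\end{itemize}
\end{definition}
The viscous term is written here by means of the identity
\begin{equation}\label{visc}
\mu(\rho)\p_xu=\p_x\big(\bar\mu\rho^{\alpha-\frac12}z\big)-\alpha z\,\p_x\va_2(\rho).
\end{equation}

\begin{theorem}\label{main}
Let $\gamma>1$ and $0\le\alpha\le\gamma$, and assume (\ref{data}). Then (\ref{NS})
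has a global weak solution with the following properties, for some
$T_\beta\in(0,1]$ and $C>0$. In short time,
\begin{equation}\label{short}
\begin{cases}
C^{-1}\le\rho\le C\quad\text{on }[0,T_\beta]\times\R,\\
u\in L^p_{T_\beta}H^s\quad\text{for }0\le s\le1\text{ and }1\le p<\frac4{1+2s}.
\end{cases}
\end{equation}
For every $t>0$, the density $\rho(t)$ is continuous and
\begin{equation}\label{long}
\begin{cases}
\|\rho(t)\|_\infty+\|\rho(t)-\bar\rho\|_2+\|m^2(t)\|_2
+\|\p_x\rho^{\frac{\gamma+\alpha-1}2}\|_{L^2_tL^2}\le C,\\
\|z(t)\|_2+\|\p_x\va_2(\rho(t))\|_2\le C(1+t^{-1/4}),\\
\|m(t)\|_1+\|m^1(t)\|_1\le Ce^{Ct}.
\end{cases}
\end{equation}
If $\alpha\le\frac12$, then also
\begin{equation}\label{small}
\|1/\rho\|_{L^\infty((0,\infty)\times\R)}
+\|\p_xu\|_{L^2((T_\beta,\infty)\times\R)}\le C .
\end{equation}
Finally, $m$ and $m^1$ are weak-$*$ continuous from $[0,\infty)$ to $\M$, with
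initial values $m_0$ and $\rho_0v_0$.
\end{theorem}

\begin{remark}
Theorem 2 of \cite{H} assumes in addition that
$\|\p_x\va_1(\rho_0)\|_{\M}+\|m_0\|_{\M}$ is small, that
$\alpha\notin\{0,\frac12\}$ and that $\gamma\ge2\alpha-1$. The case $\alpha=0$ is
treated there for large data by a separate argument \cite[Theorem 3]{H}.
\end{remark}

\begin{remark}\label{misprint}
Theorem \ref{main} contains every conclusion of \cite[Theorem 2]{H}, once two
misprints in that statement are corrected. The range of exponents in (\ref{short})
is printed there as $p<\frac6{1+2s}$, whereas the proof works with
$p<\frac3{1+2s}$. The bound $C(1+t^{-1/2})$ is printed for
$\|z\|_{L^\infty_tL^2}$, whereas it is proved for $\|z(t)\|_2$. Our estimates
improve on both corrected versions. The printed versions are false, by the next
proposition, already for $\rho_0=\bar\rho+\delta1_{(0,1]}$ and $v_0=0$ with
$\delta>0$ arbitrarily small.
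\end{remark}

\begin{proposition}\label{sharp}
Assume (\ref{data}) and suppose that $\rho_0$ has a jump. Let $(\rho,u)$ be any
global weak solution such that $1/\rho$ is bounded on $(0,T)\times\R$. Then
$z\notin L^4_TL^2$, and $u\notin L_T^{4/(1+2s)}H^s$ for $0\le s\le1$.
\end{proposition}

We shall use two classical inequalities for $f\in H^1(\R)$:
\begin{equation}\label{nash}
\|f\|_\infty^2\le\|f\|_2\|f'\|_2,\qquad\qquad\|f\|_2^6\le\|f\|_1^4\|f'\|_2^2 .
\end{equation}
The first comes from $f(x)^2=\int_{-\infty}^xff'-\int_x^\infty ff'$. The second,
Nash's inequality, follows from the first and from
$\|f\|_2^2\le\|f\|_1\|f\|_\infty$.

Theorem \ref{main} is proved in Section \ref{secmain}. Section \ref{secsharp},
which is independent of it, contains the proof of Proposition \ref{sharp}.

\section{Proof of Theorem \ref{main}}\label{secmain}

We modify the viscosity near the vacuum only, in the spirit of \cite{KV}. Fix a
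smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on
$[\frac c2,\infty)$, and standard nonnegative mollifiers $\omega_n$. Set
$$\mu_n=\mu+\frac{\chi}{n},\qquad\rho_{0,n}=\omega_n*\rho_0,\qquad
v_{0,n}=\omega_n*v_0,\qquad u_{0,n}=v_{0,n}-\p_x\va(\rho_{0,n}).$$
Since $\inf\mu_n>0$ and $\alpha\le\gamma$, Theorem \ref{thMV} gives a global
solution $(\rho_n,u_n)$ with viscosity $\mu_n$ and data $(\rho_{0,n},u_{0,n})$. Its
effective velocity $v_n=u_n+\mu_n(\rho_n)\rho_n^{-2}\p_x\rho_n$ starts from
$v_{0,n}$. Throughout, constants may depend on the data and on the parameters, but
not on $n$. By (\ref{data}),
\begin{equation}\label{datan}
c\le\rho_{0,n}\le M,\qquad
\|\rho_{0,n}-\bar\rho\|_2+\|v_{0,n}\|_2+\|v_{0,n}\|_1+\|u_{0,n}\|_1\le C .
\end{equation}
Moreover $\rho_{0,n}\to\rho_0$ and
$\rho_{0,n}u_{0,n}=\rho_{0,n}v_{0,n}-\p_x\va_1(\rho_{0,n})\to m_0$ in the sense of
distributions.

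\subsection{Uniform estimates}

In this subsection we write $(\rho,u,v)$ for $(\rho_n,u_n,v_n)$, and $\int$ for
integration in $x$ over $\R$. As $\mu\le\mu_n$, the definition of $v$ gives
\begin{equation}\label{point}
|\p_x\va_1(\rho)|\le\rho|v-u|,\quad\ |\p_x\va_2(\rho)|\le\sqrt\rho\,|v-u|,\quad\
|\p_xP(\rho)|\le C\rho^{\gamma-\alpha}\rho|v-u| .
\end{equation}
Let
$\Pi(r)=\frac a{\gamma-1}\big(r^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(r-\bar\rho)\big)$.
Then $r\Pi''(r)=P'(r)$, and $\Pi(r)$ is comparable to $(r-\bar\rho)^2$ on bounded
subsets of $[0,\infty)$. For $j\in C^2(\R)$ with $j(0)=j'(0)=0$ and $j''$ bounded,
we have
\begin{align}
\frac d{dt}\int\Pi(\rho)&=\int u\,\p_xP(\rho),\label{idP}\\
\frac d{dt}\int\rho j(u)&=-\int j'(u)\p_xP(\rho)-\int\mu_n(\rho)j''(u)(\p_xu)^2,\label{idu}\\
\frac d{dt}\int\rho j(v)&=-\int j'(v)\p_xP(\rho).\label{idv}
\end{align}
Let us check that the regularity in Theorem \ref{thMV} suffices. The equations give
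$\p_t\rho,\p_tu\in L^2_TL^2$, so $u$ is continuous in time with values in $H^1$,
and $\rho$ with values in $L^\infty$. Multiplying them by $\Pi'(\rho)$ and $j'(u)$
yields (\ref{idP}) and (\ref{idu}). Next, if $\Phi'(r)=\mu_n(r)/r$, then
$\p_t\Phi(\rho)+u\p_x\Phi(\rho)+\mu_n(\rho)\p_xu=0$. Differentiating in $x$ and
adding the momentum equation gives the second equation of (\ref{eff}) in the sense
of distributions. Since $u$ is bounded and $\p_xu\in L^1_TL^\infty$, the flow
$X(t,y)$ of $u$ defines a bi-Lipschitz change of variables on $[0,T]\times\R$,
with $\rho\,dx=\rho_{0,n}\,dy$. In these variables that equation reads
$\p_t[v(t,X)]=-(\rho^{-1}\p_xP(\rho))(t,X)\in L^\infty_TL^2$, and (\ref{idv})
follows from the chain rule.

\subsubsection*{Energy, BD entropy and $L^1$ estimate}

Take $j(\xi)=\xi^2/2$. The sum of (\ref{idP}) and (\ref{idu}) is the energy
identity
\begin{equation}\label{energy}
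E'=-D,\qquad E=\int\Big(\frac12\rho u^2+\Pi(\rho)\Big),\qquad
D=\int\mu_n(\rho)(\p_xu)^2 .
\end{equation}
Since $(v-u)\p_xP(\rho)\ge a\gamma\bar\mu\rho^{\gamma+\alpha-3}(\p_x\rho)^2$, the
sum of (\ref{idP}) and (\ref{idv}) gives, with (\ref{datan}),
\begin{equation}\label{BD}
\int\big(\rho v^2+\Pi(\rho)\big)(t)
+\big\|\p_x\rho^{\frac{\gamma+\alpha-1}2}\big\|_{L^2_tL^2}^2\le A
\qquad(t\ge0),
\end{equation}
where $A$ is independent of $n$ and $t$. No such bound is available for $E(0)$. Its
substitute is the following estimate from \cite{H}, whose proof we include.

\begin{lemma}\label{L1}
If $\rho\le B$ on $[0,t]\times\R$, then
$\int\rho(|u|+|v|)(t)\le C\exp(CB^{\gamma-\alpha}t)$.
\end{lemma}
\begin{proof}
The function $j(\xi)=\sqrt{\xi^2+\delta^2}-\delta$ is even and convex, and satisfies
$j(\xi)\le|\xi|$ and $\xi j'(\xi)\le2j(\xi)$. With $\xi=\max(|u|,|v|)$, we get
$$|v-u|\big(|j'(u)|+|j'(v)|\big)\le4\xi j'(\xi)\le8\big(j(u)+j(v)\big).$$
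By (\ref{idu}), (\ref{idv}), (\ref{point}) and $\gamma\ge\alpha$, the quantity
$Y=\int\rho(j(u)+j(v))$ therefore satisfies $Y'\le CB^{\gamma-\alpha}Y$. Also
$Y(0)\le C$ by (\ref{datan}). Apply Gronwall's lemma and let $\delta\to0$.
\end{proof}

\subsubsection*{Control of the energy and of the density in short time}

This is the main step.

\begin{lemma}\label{layer}
There is $T_\beta\in(0,1]$, independent of $n$, such that for $0<t\le T_\beta$,
$$\frac c2\le\rho(t)\le M+\frac c2\qquad\text{and}\qquad E(t)\le Ct^{-1/2}.$$
\end{lemma}
\begin{proof}
Let $w=(\rho-M)_+-(c-\rho)_+$, which vanishes at $t=0$. By (\ref{data}) we have
$\bar\rho\in[c,M]$, so $w(t)\in H^1(\R)$. Let $T^*\in(0,1]$ be the largest time
such that $\|w\|_\infty\le c/2$ on $[0,T^*]$. We work on this interval, where
$\frac c2\le\rho\le M+\frac c2$ and $\mu_n(\rho)=\mu(\rho)$. The constants below do
not depend on $T^*$.

Lemma \ref{L1} gives $\|u\|_1\le C$, and (\ref{BD}) gives $E-A\le C\|u\|_2^2$. By
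Nash's inequality and (\ref{energy}),
$$(E-A)_+^3\le C\|\p_xu\|_2^2\le CD=-CE' .$$
If $E(t)>A$, then $E>A$ on $[0,t]$ and $\frac d{dt}(E-A)^{-2}\ge2/C$ there. In all
cases $E(t)\le A+Ct^{-1/2}\le Ct^{-1/2}$. Using (\ref{BD}) again, we obtain
$$\|\p_xw(t)\|_2\le\|\p_x\rho(t)\|_2\le C\|(v-u)(t)\|_2\le Ct^{-1/4}.$$
Now multiply the first equation of (\ref{eff}) by $w$. Since
$\p_x\rho\,\p_xw=(\p_xw)^2$,
$$\frac12\frac d{dt}\int w^2
=\int\Big(\rho v\,\p_xw-\frac{\mu(\rho)}\rho(\p_xw)^2\Big)
\le\int\frac{\rho^3v^2}{4\mu(\rho)}\le C .$$
Thus $\|w(t)\|_2\le Ct^{1/2}$, and by (\ref{nash}),
$$\|w(t)\|_\infty^2\le\|w(t)\|_2\|\p_xw(t)\|_2\le C_1t^{1/4}.$$
If $T^*<1$, then $\|w(T^*)\|_\infty=c/2$ by continuity. Hence
$T^*\ge T_\beta:=\min\{1,(c^2/(4C_1))^4\}$.
\end{proof}

\subsubsection*{Control of the density in long time}

Lemma \ref{layer} and (\ref{energy}), together with (\ref{point}) and (\ref{BD}),
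give for all $t>0$
\begin{equation}\label{glob}
E(t)+\int_t^\infty D\,d\tau+\|\p_x\va_2(\rho(t))\|_2^2\le C(1+t^{-1/2}).
\end{equation}
Following Kanel' \cite{Ka}, let
$K(r)=\int_{\bar\rho}^r\sqrt{\Pi(\xi)}\,\va_2'(\xi)\,d\xi$. As
$\rho(t,x)\to\bar\rho$ when $x\to-\infty$, we have for $t\ge T_\beta$
$$\|K(\rho(t))\|_\infty\le\big\|\sqrt{\Pi(\rho(t))}\big\|_2\,
\|\p_x\va_2(\rho(t))\|_2\le C .$$
At infinity $K'(r)$ is comparable to $r^{\gamma/2+\alpha-3/2}$, which is not
integrable because $\gamma>1$. At zero it is comparable to $r^{\alpha-3/2}$, which
is not integrable if $\alpha\le\frac12$. With Lemma \ref{layer}, we conclude that
there is a compact interval $I\subset[0,\infty)$, independent of $n$, such that
\begin{equation}\label{range}
\rho(t,x)\in I\ \text{ for all }t\ge0,\ x\in\R,\qquad\text{and}\qquad
0\notin I\ \text{ if }\alpha\le\tfrac12 .
\end{equation}
In particular, for every $\alpha$, the functions $\va_1$, $\va_2$ and
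$r^{\alpha-1/2}$ are continuous on $I$, and the first two are homeomorphisms onto
their images. Now (\ref{BD}), Lemma \ref{L1} and (\ref{point}) give for all $t\ge0$
\begin{equation}\label{globL1}
\|\rho(t)-\bar\rho\|_2\le C,\qquad
\|\rho u(t)\|_1+\|\p_x\va_1(\rho(t))\|_1\le Ce^{Ct}.
\end{equation}

\subsubsection*{Regularity and integrability of the velocity}

For $0<t\le T_\beta$, Lemma \ref{layer} and (\ref{glob}) give
\begin{equation}\label{dyad}
\sup_{[t/2,t]}\|u\|_2^2+\int_{t/2}^t\|u\|_{H^1}^2\,d\tau\le Ct^{-1/2}.
\end{equation}
Let $0\le s\le1$ and $1\le p<\frac4{1+2s}$, so that $ps<2$. From
$\|u\|_{H^s}\le\|u\|_2^{1-s}\|u\|_{H^1}^s$ and H\"older's inequality,
$\int_{t/2}^t\|u\|_{H^s}^p\,d\tau\le Ct^{1-p(1+2s)/4}$. Summing over
$t=2^{-k}T_\beta$, $k\ge0$, we obtain
\begin{equation}\label{Hs}
\|u\|_{L^p_{T_\beta}H^s}\le C(p,s),\qquad\qquad
\|\sqrt D\|_{L^{5/4}(0,T)}\le C(T).
\end{equation}
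The second bound is the case $s=1$, $p=\frac54$ of the first, completed by
(\ref{glob}) for $t\ge T_\beta$.

Finally let $N=\int\rho u^4$. As $u$ is bounded on $[0,T]\times\R$, we may take
$j(\xi)=\xi^4$ in (\ref{idu}). Integrating by parts, and using (\ref{range}) and
$2\gamma-\alpha\ge1$, we find
$$N'=12\int u^2\big(P(\rho)\p_xu-\mu_n(\rho)(\p_xu)^2\big)
\le3\int\frac{P(\rho)^2}{\mu(\rho)}u^2\le CE .$$
For $t\le T_\beta$, (\ref{dyad}) provides a time in $(t/2,t)$ at which
$\|\p_xu\|_2\le Ct^{-3/4}$. At that time
$N\le C\|u\|_2^3\|\p_xu\|_2\le Ct^{-3/2}$ by (\ref{nash}). Integrating $N'\le CE$
from there, we deduce that for all $t>0$
\begin{equation}\label{L4}
N(t)\le C(t^{-3/2}+t),\qquad\text{and hence}\qquad
\|\sqrt\rho\,u\|_{L^{5/2}_TL^4}\le C(T).
\end{equation}

\subsection{Compactness}

We restore the index $n$, and set $m_n=\rho_nu_n$ and $z_n=\sqrt{\rho_n}\,u_n$.

\subsubsection*{Convergence of $\rho_n$ and $m_n$ at every time}

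By (\ref{glob}), (\ref{range}) and (\ref{Hs}), the fluxes $m_n$ and
$z_n^2+P(\rho_n)-\mu_n(\rho_n)\p_xu_n$ of the two equations are bounded in
$L^{5/4}_TL^1_{loc}$. So for each $\psi\in C_c^\infty(\R)$, the functions
$t\mapsto\int\rho_n\psi$ and $t\mapsto\int m_n\psi$ are equicontinuous on $[0,T]$.
We apply Ascoli's theorem and a diagonal extraction to countably many $\psi$, dense
in $L^1$ and in $C_0$. In view of (\ref{range}) and (\ref{globL1}), along a
subsequence which is fixed from now on,
\begin{equation}\label{wk}
\rho_n(t)\wto\rho(t)\ \text{ weak-$*$ in }L^\infty,\qquad
m_n(t)\wto m(t)\ \text{ weak-$*$ in }\M,\qquad\text{for all }t\ge0 .
\end{equation}
The limits are weak-$*$ continuous in $t$, with $\rho(0)=\rho_0$ and $m(0)=m_0$.

For $t>0$, (\ref{glob}) shows that the functions $\va_2(\rho_n(t))$ are
equicontinuous on $\R$, and so are the $\rho_n(t)$. Hence $\rho(t)$ is continuous
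and
\begin{equation}\label{unif}
\rho_n(t)\to\rho(t)\quad\text{locally uniformly on $\R$, for every }t>0 .
\end{equation}
Also $m_n(t)$ is bounded in $L^2$, so that $m_n(t)\wto m(t)$ in $L^2$. We define
$u=m/\rho$ where $\rho>0$, $u=0$ elsewhere, and $z=\sqrt\rho\,u$.

\subsubsection*{Strong convergence of $\sqrt{\rho_n}\,u_n$}

\begin{lemma}\label{strong}
For every $t>0$, $z_n(t)\wto z(t)$ in $L^2(\R)$. Moreover $z_n\to z$ in
$L^2((0,T)\times(-R,R))$ for all $T,R>0$.
\end{lemma}
\begin{proof}
We first fix $t>0$ and omit it. Let $J$ be a compact interval contained in the open
set $\{\rho>0\}$. By (\ref{unif}), $1/\rho_n\to1/\rho$ uniformly on $J$, so
$u_n\wto u$ and $z_n\wto z$ in $L^2(J)$. In particular
$\|z\|_2\le\liminf\|z_n\|_2$. Along any subsequence on which $D_n$ is bounded, $u_n$
is bounded in $H^1(J)$, and both convergences are uniform on $J$.

Let $V_\delta=\{x\in[-R,R]:\rho(x)<\delta\}$. Finitely many such intervals $J$ cover
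the compact set $[-R,R]\setminus V_\delta$. On $V_\delta$, the Cauchy-Schwarz
inequality, (\ref{L4}) and (\ref{unif}) give
$$\limsup_{n\to\infty}\int_{V_\delta}z_n^2
\le\limsup_{n\to\infty}\Big(N_n\int_{V_\delta}\rho_n\Big)^{1/2}
\le C(t,R)\sqrt\delta .$$
Also $\int_{V_\delta}z^2\to0$ as $\delta\to0$, because $z\in L^2$ vanishes where
$\rho=0$. Letting $\delta\to0$, we see that $z_n\wto z$ in $L^2(\R)$, and that the
convergence is strong in $L^2(-R,R)$ along any subsequence on which $D_n$ is
bounded.

We now let $t$ vary. As a pointwise weak limit, $t\mapsto z(t)\in L^2$ is
measurable. Put $f_n(t)=\|z_n(t)-z(t)\|^2_{L^2(-R,R)}$, so that
$f_n(t)\le C(1+t^{-1/2})$. We have just shown that
$f_n1_{\{D_n\le L\}}\to0$ pointwise, for each $L>0$. Its integral over $(0,T)$ tends
to $0$ by dominated convergence. On the other hand
$|\{t<T:D_n(t)>L\}|\le C(T)L^{-1/2}$ by (\ref{Hs}), and $f_n$ is bounded in
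$L^{5/4}(0,T)$. By H\"older's inequality,
$$\limsup_{n\to\infty}\int_0^Tf_n\,dt\le C(T)L^{-1/10}.$$
It remains to let $L\to\infty$.
\end{proof}

\subsubsection*{Passage to the limit}

By (\ref{unif}) and dominated convergence, $g(\rho_n)\to g(\rho)$ in
$L^2_{loc}([0,\infty)\times\R)$ for every continuous function $g$ on $I$. By
(\ref{glob}), it follows that $\p_x\va_2(\rho_n)\wto\p_x\va_2(\rho)$ in $L^2_TL^2$.
The added viscosity disappears in the limit: since $\chi^2/n^2\le\mu_n/n$,
(\ref{Hs}) gives
$$\Big\|\frac{\chi(\rho_n)}n\p_xu_n\Big\|_{L^1_TL^2}
\le\frac1{\sqrt n}\int_0^T\sqrt{D_n}\,dt\longrightarrow0 .$$
Up to this error, and by (\ref{visc}), the pair $(\rho_n,u_n)$ satisfies
(\ref{weak}) with initial momentum $\rho_{0,n}u_{0,n}$. Each term of the integrand
is a test function multiplied by $g(\rho_n)$, $g(\rho_n)z_n$, $z_n^2$ or
$z_n\p_x\va_2(\rho_n)$, and passes to the limit by Lemma \ref{strong}. Thus
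$m=\sqrt\rho\,z=\rho u$, and both (\ref{weak}) and the mass equation hold.

The estimates follow from lower semicontinuity of the norms at each $t>0$, and from
Fatou's lemma for the integrals in time. In this way (\ref{BD}), (\ref{glob}),
(\ref{range}) and (\ref{globL1}) give (\ref{long}). Here $m(t)$ and
$\p_x\va_1(\rho(t))$ are functions, being weak limits in $L^2$. For $m^2$, we use
that $z_n+\p_x\va_2(\rho_n)$ equals $\sqrt{\rho_n}\,v_n$ when $t\le T_\beta$, and is
bounded in $L^2$ by (\ref{glob}) when $t\ge T_\beta$. If $t\le T_\beta$ or
$\alpha\le\frac12$, the densities are bounded from below, so $u_n(t)\wto u(t)$ in
$L^2$. Hence Lemma \ref{layer} and (\ref{Hs}) give (\ref{short}), while
(\ref{range}) and (\ref{glob}) give (\ref{small}). Lastly (\ref{L4}) gives
$z\in L^{5/2}_{loc}([0,\infty)\times\R)$. All the integrability conditions of
Definition \ref{def} are now verified.

\subsubsection*{Continuity in time}

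The continuity of $m$ came with (\ref{wk}). By (\ref{globL1}), the functions
$\va_1(\rho(t))$, $0\le t\le T$, are uniformly bounded and have uniformly bounded
variation. By Helly's theorem, any sequence $t_k\to t$ has a subsequence along which
$\rho(t_k)$ converges almost everywhere, and the limit is $\rho(t)$ by weak-$*$
continuity. Therefore $\rho$ and $\va_1(\rho)$ belong to
$C([0,\infty),L^p_{loc}(\R))$ for all $p<\infty$, which is more than Definition
\ref{def} requires. It follows that $m^1=m+\p_x\va_1(\rho)$ is continuous with values
in distributions, with $m^1(0)=\rho_0v_0$. It is bounded in $\M$ on $[0,T]$, hence
weak-$*$ continuous. Theorem \ref{main} is proved.\hfill$\Box$

\section{Proof of Proposition \ref{sharp}}\label{secsharp}

If $\rho_0$ jumps at $x_0$, then $m_0(\{x_0\})\ne0$ by (\ref{data}). Suppose that
$z\in L^4_TL^2$. Since $m^2\in L^\infty_TL^2$, the function
$h=|z|+|\p_x\va_2(\rho)|$ also belongs to $L^4_TL^2$, and
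$\eta_r=\|h\|_{L^4((0,r^2),L^2(\R))}$ tends to $0$ with $r$. On
$Q_r=(0,r^2)\times(x_0-r,x_0+r)$, the Cauchy-Schwarz inequality gives
$$\iint_{Q_r}h^2\le r\eta_r^2,\qquad\qquad\iint_{Q_r}h\le\sqrt2\,r^2\eta_r .$$
Choose $\psi\in C_c^\infty([0,1)\times(-1,1))$ with $\psi(0,0)=1$, and test
(\ref{weak}) with $\psi_r(t,x)=\psi(t/r^2,(x-x_0)/r)$, where $r^2<T$. As $\rho$ and
$1/\rho$ are bounded,
$$\Big|\int_\R\psi_r(0,\cdot)\,dm_0\Big|
\le C\iint_{Q_r}\Big(\frac h{r^2}+\frac{1+h^2}r\Big)
\le C(\eta_r+\eta_r^2+r^2).$$
Letting $r\to0$ gives $m_0(\{x_0\})=0$, a contradiction. So neither $z$ nor $u$
belongs to $L^4_TL^2$.

For $0<s\le1$ and $\lambda>0$, splitting the frequencies at $\lambda$ gives
$\|f\|_2^2\le C(\lambda\|f\|_1^2+\lambda^{-2s}\|f\|_{H^s}^2)$. Optimizing in
$\lambda$, we get $\|f\|_2^{1+2s}\le C\|f\|_1^{2s}\|f\|_{H^s}$. Since
$u=m/\rho\in L^\infty_TL^1$, the property $u\in L_T^{4/(1+2s)}H^s$ would imply
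$u\in L^4_TL^2$, which we have excluded.\hfill$\Box$

\end{document}
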